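# The limit law of the maximum of the low-temperature Ising interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the maximal height of the Dobrushin interface of the low-temperature Ising model in dimension $d\ge3$. We prove that $-\log\mu_n(M_n<h)=(1+O(n^{-\delta}))\,\kappa(2n)^{d-1}e^{-\alpha h}$ on a range of $h$ that covers the bulk and extends into both tails. The lower end of this range is optimal to within one unit. Consequently $M_n$ is asymptotically a discretised Gumbel variable, its mean is determined up to $o(1)$, and the high peaks form a Poisson process. For $d=3$ the rate is a convergent series $\alpha=4\beta-8e^{-2\beta}+24e^{-4\beta}+\cdots$. This answers two questions of Gheissari and Lubetzky.

## 1. Introduction

Let $d\ge3$. A *cell* is a closed unit cube with vertices in $\mathbb Z^d$, and a *face* is one of its closed $(d-1)$-dimensional sides. The *height* of a point is its last coordinate, and $\mathrm{pr}$ is the projection on the other coordinates. Put
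$$B_n=[-n,n]^{d-1},\qquad \mathbb B_n=B_n\cap\mathbb Z^{d-1},\qquad \Lambda_n=B_n\times\mathbb R,\qquad V_n=(2n)^{d-1}.$$

Let $\mu_n$ be the Ising measure on the cells of $\Lambda_n$, with a factor $e^{-\beta}$ for each pair of disagreeing neighbours. Spins outside $\Lambda_n$ are plus below height $0$ and minus above. The interface $\mathcal I$ is the unbounded component of the union of the faces separating opposite spins, and $M_n$ is its maximal height. This is the setting of [GL22]. In particular, faces sharing only a vertex are connected.

### 1.1 Known results

Here $d=3$ and $\beta$ is large. The quantity $\varepsilon_\beta$ tends to $0$ as $\beta\to\infty$, but not as $n\to\infty$.

* Dobrushin [D72] proved that the interface is rigid.
* Gheissari and Lubetzky [GL22] proved that $M_n/\log n\to2/\alpha_\beta$ in probability, where $4\beta-C\le\alpha_\beta\le4\beta+e^{-4\beta}$. They asked for the asymptotics of $\alpha_\beta-4\beta$, and in particular whether $\alpha_\beta<4\beta$. They also asked for the asymptotics of $\mathbb EM_n-(2/\alpha_\beta)\log n$.
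* In [GL21] they proved that $M_n-\mathbb EM_n$ is tight, obeys Gumbel-type tail bounds, and does not converge in law.
* In [GL23a, GL23b] they estimated the logarithm of the lower tail up to a factor $1\pm\varepsilon_\beta$. The upper bound there is restricted to interfaces without large walls.
* Chen and Lubetzky [CL] proved tightness for Potts interfaces. In that setting, which includes Ising with a slightly different adjacency, Chen, Gheissari and Lubetzky [CGL] showed that the log-probability of a pillar of height $h$ is linear in $h$ up to $\pm\varepsilon_\beta$. So the maximum is tight around a constant multiple of $\log n$.

Because of the errors $\varepsilon_\beta$, these results do not identify the limit laws, or the mean up to $o(1)$, at any fixed temperature.

### 1.2 New results

Put $\delta=d^{-2}$.

**Theorem 1.** For every $d\ge3$ there are $\beta_0,n_0,c,C>0$, and for every $\beta>\beta_0$ there are $\alpha,\kappa>0$, such that the following holds for $n\ge n_0$ and integer $h$.

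(a) If $\alpha^{-1}\log n\le h\le c\log n$, then
$$\left|\frac{-\log\mu_n(M_n<h)}{\kappa V_ne^{-\alpha h}}-1\right|\le Cn^{-\delta}.$$

(b) If $1\le h\le\alpha^{-1}\log n-1$, the ratio above is at most $1/2$.

Since $c$ does not depend on $\beta$, the range in (a) contains the typical value $(d-1)\alpha^{-1}\log n$ well in its interior.

**Theorem 2.** We have $\kappa=1+O(e^{-2\beta})$. The difference $\alpha-2(d-1)\beta$ is a convergent power series in $e^{-2\beta}$ with leading term $-(3^{d-1}-1)e^{-2\beta}$. For $d=3$,
$$\alpha=4\beta-8e^{-2\beta}+24e^{-4\beta}+O(e^{-6\beta}).$$

**Corollary 3.** Fix $\beta>\beta_0$. Let $\mathsf G$ be a standard Gumbel variable, $s_n=\alpha^{-1}\log(\kappa V_n)$ and $Y_n=\lfloor s_n+\mathsf G/\alpha\rfloor$. Then
$$\sum_{h\in\mathbb Z}\big|\mu_n(M_n<h)-\mathbb P(Y_n<h)\big|=O_\beta(n^{-\delta}).$$
In particular $\mathbb EM_n=s_n+\Pi(s_n)+O_\beta(n^{-\delta})$, where $\Pi(s)=\mathbb E\lfloor s+\mathsf G/\alpha\rfloor-s$ is continuous, $1$-periodic and non-constant.

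For $d=3$, comparison with the law of large numbers gives $\alpha=\alpha_\beta$. So Theorem 2 and Corollary 3 answer the two questions above.

For vertices $v,v'$, write $v\succ v'$ if $v$ is higher, or is equally high and lexicographically smaller. A *peak* is a vertex of $\mathcal I$ of positive height that is $\succ$-largest among the vertices of $\mathcal I$ within horizontal distance $\log^2n$.

**Corollary 4.** Fix $\beta>\beta_0$. Let $m_n$ be integers such that $\kappa n^{d-1}e^{-\alpha m_n}\to\theta\in(0,\infty)$ along a subsequence. Along it, the points $(\mathrm{pr}(v)/n,\ v_d-m_n)$, with $v$ a peak, converge in law to a Poisson process on $[-1,1]^{d-1}\times\mathbb Z$. Its intensity on level $j$ is $\theta(1-e^{-\alpha})e^{-\alpha j}\,dx$.

### 1.3 Method

The difficult part of a tall pillar is its base, where it interacts with the rest of the interface. We avoid any fine analysis of the base. Let $p_h$ be the density of pillars of height at least $h$. A renewal equation for the part of a pillar above a cut shows that $p_{h+1}-e^{-\alpha}p_h$ is exponentially smaller than $e^{-\alpha h}$, whatever the base is. This estimate tolerates losses of order $C^h$, so it can be proved in a small box using crude Peierls bounds. Summing it gives $p_h\sim\kappa e^{-\alpha h}$.

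Several ingredients are adapted from earlier work:

* the wall decomposition [D72] and its decorated version [HKZ];
* the device that makes decoration weights nonnegative [DKS];
* cuts, and the use of a second nested sequence of walls to find them [GL22];
* renewal equations for tubes of faces [ACC];
* disagreement swapping [vdB];
* the induction of the local lemma [EL].

For the solid-on-solid model, an analogue of $p_h\sim\kappa e^{-\alpha h}$ is due to Lacoin [L]. Apart from textbook facts, we quote only the cluster expansion and Kallenberg's criterion.

**Conventions.** Put $q=2(d-1)$, $t=e^{-2\beta}$ and $u=|t|^{1/2}$. In Section 4, $t$ may be complex. Constants $C$ and $O(\cdot)$ depend only on $d$, and $u$ is always small in terms of them. Distances are in the sup norm. *Layer* $k$ is the slab between heights $k-1$ and $k$. A *column* is a vertical stack of cells. "Over $A$" means "in $\mathrm{pr}^{-1}(A)$".

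## 2. A polymer representation with nonnegative weights

### 2.1 Decorated interfaces

We identify a set of faces with its union. A *cycle* is a set of faces in which every $(d-2)$-dimensional lattice cube lies in an even number of faces. Components of a cycle are cycles, and a finite cycle bounds a unique finite set of cells.

A *contour* is a nonempty finite connected cycle. It has an even number of faces, and at least $2d$ of them. A *blob* is a connected finite union of contours.

Let $I_0$ be the hyperplane at height $0$. An *interface* is a connected cycle $I$ with $I\triangle I_0$ finite. Every column contains an odd number of horizontal faces of $I$. The excess area of $I$ is the even integer
$$m(I)=\#\{\text{vertical faces}\}+\sum_{\text{columns}}\big(\#\{\text{horizontal faces}\}-1\big).$$
Note that $I\triangle I_0\subset\Lambda_n$ if and only if all vertical faces of $I$ lie in $\Lambda_n$.

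For a finite set $F$ of faces, let $\Xi_F$ be the sum of $\prod_\chi t^{|\chi|/2}$ over families of disjoint contours $\chi\subset F$. At most $C^k$ connected sets of $k$ faces contain a given vertex. So the cluster expansion ([KP], [FV, Ch. 5]) gives $t_0>0$ such that
$$\Xi_F=\exp\sum_{\text{blobs }K\subset F}\phi_K(t),\qquad |t|\le t_0 .$$
Here $\phi_K$ collects the clusters whose union is $K$. It is holomorphic, bounded by $1$, invariant under lattice symmetries, and vanishes at $0$ to order at least $|K|/2$.

Let $\bar\phi_K$ be obtained from $\phi_K$ by replacing its Taylor coefficients by their absolute values. By Cauchy's estimates, $|\phi_K(t)|\le\bar\phi_K(|t|)\le(Cu)^{|K|}$.

A spin configuration in $\Lambda=B_n\times[-L,L]$ corresponds to an interface together with a family of disjoint contours avoiding it. Divide by $\Xi_\Lambda$ and let $L\to\infty$. This gives Dobrushin's formula
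$$\mu_n(\mathcal I=I)\propto \mathbf 1_{\{I\triangle I_0\subset\Lambda_n\}}\;t^{m(I)/2}\exp\Big(-\sum_{K\subset\Lambda_n,\ K\cap I\ne\emptyset}\phi_K\Big).\tag{1}$$
Dominated convergence applies because the exponent is $O(m(I)+V_n)$ and there are at most $C^{m+V_n}$ such interfaces with $m(I)=m$.

Let $N(K,I)$ be the number of faces of $I$ that meet $K$. Let $a=\sum_{K\cap f\ne\emptyset}\bar\phi_K=O(u^{2d})$, which does not depend on the face $f$. For $K$ meeting $I$ and $n\le\infty$, with $\Lambda_\infty=\mathbb R^d$, put
$$\psi_n(K,I)=\mathbf 1_{\{K\cap\Lambda_n\ne\emptyset\}}\Big(\exp\big(\bar\phi_KN(K,I)-\phi_K\mathbf 1_{\{K\subset\Lambda_n\}}\big)-1\Big).$$

A *decorated interface* is a pair $\omega=(I,\mathcal K)$, where $\mathcal K$ is a finite set of blobs, each meeting the interface $I$. Its size and weight are
$$\|\omega\|=m(I)+\sum_{K\in\mathcal K}|K|,\qquad w_n(\omega)=\mathbf 1_{\{I\triangle I_0\subset\Lambda_n\}}\;t^{m(I)/2}e^{-am(I)}\prod_{K\in\mathcal K}\psi_n(K,I).$$
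Since $N(K,I)\le C|K|$, we can fix $C_1$ with $|e^{-a}|\le C_1$ and $|\psi_n(K,I)|\le(C_1u)^{|K|}$. Then $|w_n(\omega)|\le(C_1u)^{\|\omega\|}$. For $t>0$ all weights are nonnegative.

For $I\triangle I_0\subset\Lambda_n$, the faces of $I$ not contained in $\Lambda_n$ are fixed. Hence
$$\sum_{K\cap\Lambda_n\ne\emptyset}\bar\phi_KN(K,I)=a\,m(I)+\text{const}_n .$$
Summing $w_n$ over $\mathcal K$ produces $\prod_K(1+\psi_n(K,I))$ and therefore recovers (1). So under the probability measure $P_n\propto w_n$, the interface $I$ has the law of $\mathcal I$. We write $M$ for its maximal height.

### 2.2 Polymers

Call a face of $\omega$ *rough* if it is a vertical face of $I$, a horizontal face of $I$ that is not alone in its column, or a face of a blob. The *shadow* $S(\omega)\subset\mathbb R^{d-1}$ is the projection of the rough faces. By the cycle condition, over $S(\omega)^c$ the set $I$ is the graph of a locally constant function $H_\omega$, which vanishes near infinity.

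A *polymer* is a decorated interface with nonempty connected shadow. A family of polymers is *compatible* if their shadows are disjoint. The shadow of a polymer $\gamma$ is a union of at most $\|\gamma\|$ unit lattice cubes of dimension $d-1$ or $d-2$. So it has diameter at most $\|\gamma\|$ and contains at most $2^{d-1}\|\gamma\|$ lattice points.

We use one topological fact.

**(T)** If $S\subset\mathbb R^{d-1}$ is compact and nonempty, and $O\supset S$ is open and connected, then every locally constant function $O\setminus S\to\mathbb Z$ extends uniquely to a locally constant function on $S^c$.

Indeed, by Mayer–Vietoris and $H^1(\mathbb R^{d-1})=0$, the function is the difference of locally constant functions on $S^c$ and on $O$. The latter is constant. Uniqueness holds because every component of $S^c$ meets $O$.

**Lemma 5.** Decorated interfaces $\omega$ are in bijection with finite compatible families $\Gamma$ of polymers. Here $S(\omega)=\bigcup_\Gamma S(\gamma)$ and $H_\omega=\sum_\Gamma H_\gamma$. Over a neighbourhood of $S(\gamma)$, $\omega$ coincides with $\gamma$ raised by
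$$b_\gamma=\sum_{\gamma'\in\Gamma\setminus\{\gamma\}}H_{\gamma'}\big|_{S(\gamma)} .$$
Moreover $\|\omega\|=\|\Gamma\|:=\sum_\Gamma\|\gamma\|$ and $w_n(\omega)=\prod_\Gamma w_n(\gamma)$.

*Proof.* Let $S_i$ be the components of $S(\omega)$. Their open $\frac14$-neighbourhoods $O_i$ are disjoint. By (T), the restriction of $H_\omega$ to $O_i\setminus S_i$ extends to $S_i^c$. Write the extension as $b_i+H_i$, with $H_i=0$ near infinity. Define $\gamma_i$ to be $\omega$ lowered by $b_i$ over $O_i$, and the graph of $H_i$ over $S_i^c$.

Conversely, given $\Gamma$, glue the raised polymers to the graph of $\sum H_\gamma$.

Both operations preserve the cycle condition, which is local. They also preserve connectedness. Indeed, the unbounded component of a cycle that differs finitely from $I_0$ meets every vertical line. So a bounded component must lie over a single $S_i$, and it is present in $\omega$ exactly when it is present in $\gamma_i$.

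The locally constant function $H_\omega-\sum_jH_j$ equals the constant $b_i-\sum_{j\ne i}H_j|_{S_i}$ on $O_i\setminus S_i$. It therefore extends to a locally constant function on $\mathbb R^{d-1}$, and so it vanishes. Together with uniqueness in (T), this shows that the two operations are mutually inverse.

Finally, $m(I)$, $N(K,I)$ and the indicators in $w_n$ are determined over the sets $O_i$ and are invariant under vertical shifts there. ∎

We have $w_n(\gamma)=w_\infty(\gamma)$ if $S(\gamma)\subset B_n$, and $w_n(\gamma)=0$ if $S(\gamma)$ misses $B_n$. The weights $w_\infty$ are invariant under horizontal translations.

The *hull* $\hat S(\gamma)$ is the complement of the unbounded component of $S(\gamma)^c$. It lies in the convex hull of $S(\gamma)$, its boundary lies in $S(\gamma)$, and $H_\gamma=0$ outside it. For compatible $\gamma,\gamma'$,
$$S(\gamma)\cap\hat S(\gamma')\ne\emptyset\ \Longrightarrow\ \hat S(\gamma)\subsetneq\hat S(\gamma'),\tag{2}$$
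because $S(\gamma)$ then lies in a bounded component of $S(\gamma')^c$.

**Lemma 6.** At most $C^s$ polymers of size $s$ have $0\in\hat S(\gamma)$.

*Proof.* Let $U$ be the union of $I$ and the blobs. It is connected. Let $O$ be the open $\frac14$-neighbourhood of $S=S(\gamma)$. Since $U$ is a graph over $S^c$, fact (T) extends any locally constant function on $U\cap\mathrm{pr}^{-1}(O)$ to $U$. Hence $U\cap\mathrm{pr}^{-1}(O)$ is connected.

So the set $W$ of faces of $U$ whose projection meets $S$ is connected. It has at most $Cs$ faces, and one of them is at height $0$ within distance $s+1$ of the origin. There are therefore at most $C^s$ choices for $W$.

The interface $I$ is determined by its vertical faces, which form a subset of $W$. For a small constant $\vartheta$, the number of choices for $\mathcal K$ is at most $\vartheta^{-s}\prod_{K\subset W}(1+\vartheta^{|K|})\le\vartheta^{-s}e^{|W|}$. ∎

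## 3. Estimates for polymer gases

A *gas* is a probability measure $P(\Gamma)\propto\prod_{\gamma\in\Gamma}w(\gamma)$ on finite compatible families, with summable weights $0\le w(\gamma)\le(C_1u)^{\|\gamma\|}$. For example, $P_n$ is a gas. If $\mathcal A$ is a set of polymers, then conditionally on $\Gamma\cap\mathcal A$ the rest of $\Gamma$ is again a gas, with some weights replaced by zero.

Deleting polymers shows that $P(\gamma_1,\dots,\gamma_k\in\Gamma)\le\prod w(\gamma_i)$ for distinct $\gamma_i$. Expanding products, we get for $y\ge1$
$$E\,y^{\|\Gamma\cap\mathcal A\|}\le\exp\sum_{\gamma\in\mathcal A}w(\gamma)y^{\|\gamma\|},\qquad P(\Gamma\cap\mathcal A=\emptyset)\ge\exp\Big(-\sum_{\gamma\in\mathcal A}w(\gamma)\Big).\tag{3}$$

Put $\rho=C_0u$. By Lemma 6 we can take $C_0$ so large that
$$\sum_{\gamma:\,0\in\hat S(\gamma)}2^{d-1}\|\gamma\|\,(C_1/C_0)^{\|\gamma\|}\le\tfrac14.\tag{4}$$
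For $x\in\mathbb Z^{d-1}$ let $\Gamma_x=\{\gamma\in\Gamma:x\in\hat S(\gamma)\}$. By (3), (4) and Markov's inequality, every gas satisfies
$$P(\|\Gamma_x\cup\Gamma_y\|\ge s)\le2\rho^s\qquad\text{for all }x,y,s.\tag{5}$$
By (2), each $\gamma\in\Gamma_x$ has the same $b_\gamma$ in the family $\Gamma_x$ as in $\Gamma$.

### 3.1 Tips and cuts

The *tip* of $\gamma\in\Gamma$ is the $\succ$-largest vertex over $S(\gamma)$ of the interface $I$ built from $\Gamma$. Let $T_x$ be the height of the tip over $x$, and put $T_x=0$ if there is none. Then $T_x$ is a function of $\Gamma_x$. We also have:

**(P)** For every vertex $v$ of $I$ of positive height there is a tip $v'\succeq v$. Its horizontal distance from $v$ is at most twice the largest diameter of a shadow.

This is clear if $v$ is over a shadow. Otherwise $\mathrm{pr}(v)$ lies in some hull, and we first move $v$ in direction $-e_1$ until it is over a shadow. In particular $M=\max_xT_x$.

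For $k\ge1$ let $\nu_k(\omega)$ be the number of vertical faces in layer $k$, counted separately in $I$ and in each blob. Then $\|\omega\|\ge\sum_k\nu_k$.

The vertical faces of an interface or a contour in layer $k$ form the lateral boundary $\partial A$ of a finite set $A$ of cells. We have
$$|\partial A|=q\ \text{ if }|A|=1,\qquad |\partial A|\ge q+2d-4\ge q+2\ \text{ if }|A|\ge2.\tag{6}$$
The reason is that two cells lie on at least $2d-3$ horizontal axis-parallel lines of cells, each of which contributes two faces.

By connectedness, $\nu_k\ge q$ whenever $I$ or a blob reaches height $k$. Call $k$ a *cut* if $I$ reaches height $k$ and $\nu_k=q$. If $I$ reaches height $k$ and $k$ is not a cut, then $\nu_k\ge q+2$.

**Lemma 7.** For every gas, every $h\ge1$ and all $x\ne y$,
$$P(T_x\ge h)\le2\rho^{qh},\qquad P(T_x\ge h,\ T_y\ge h)\le2\rho^{(q+2)h}.\tag{7}$$
For $0\le\ell\le h$,
$$P_n\big(M\ge h,\ \text{no cut in }[1,\ell]\big)\le CV_n^2\rho^{qh+2\ell}.\tag{8}$$

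*Proof.* Suppose $T_x\ge h$, and let $\omega_x$ be the decorated interface built from $\Gamma_x$. Its interface reaches height $h$. So $\|\Gamma_x\|$ is at least $qh$ plus twice the number of non-cuts of $\omega_x$ in $[1,h]$. With (5), this proves the first bound.

Next suppose that some $\gamma'\in\Gamma\setminus\Gamma_x$ is such that $\omega$, with its blobs, reaches height $k$ over $S(\gamma')$. Take a lattice point $y\in S(\gamma')$ and put $b=H_{\omega_x}(y)$. Then:

(i) None of the layers $1,\dots,b$ is a cut of $\omega_x$. Indeed, each of the $2^{d-1}$ columns around $y$ has its only horizontal face of $\omega_x$ at height $b$.

(ii) $\|\Gamma_y\setminus\Gamma_x\|\ge q(k-b)$. Indeed, in the family $\Gamma_y\setminus\Gamma_x$ the polymer $\gamma'$ is raised by $b_{\gamma'}-b$, so this family reaches height $k-b$.

For the second bound, let $\gamma\ne\gamma'$ have their tips over $x$ and $y$. By (2), we cannot have both $\gamma'\in\Gamma_x$ and $\gamma\in\Gamma_y$. By symmetry assume $\gamma'\notin\Gamma_x$. Let $b'=\min(b^+,h)$. By (i) and (ii) with $k=h$,
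$$\|\Gamma_x\cup\Gamma_y\|\ge qh+2b'+q(h-b')\ge(q+2)h,$$
and (5) applies.

For (8), choose $x\in\mathbb B_n$ with $T_x\ge h$. By (5) and a union bound, it suffices to find $y\in\mathbb B_n$ with $\|\Gamma_x\cup\Gamma_y\|\ge qh+2\ell$. If $\omega_x$ has no cut in $[1,\ell]$, take $y=x$.

Otherwise let $k$ be the largest cut of $\omega_x$ in $[1,\ell]$. It is not a cut of $\omega$, so some $\gamma'\notin\Gamma_x$ contributes a vertical face to layer $k$. Take $y\in S(\gamma')\cap\mathbb B_n$. By (i) we have $b<k$, and hence
$$\|\Gamma_x\cup\Gamma_y\|\ge qh+2b^++2(\ell-k)+q(k-b^+)\ge qh+2\ell.\qquad∎$$

### 3.2 Locality

**Lemma 8.** If two gases have the same weights on all polymers with shadow in $x+B_r$, then their laws of $\Gamma_x$ differ by at most $\rho^r$ in total variation.

*Proof.* Sample $\Gamma$ and $\Gamma'$ independently. Join two polymers of $\Gamma\cup\Gamma'$ if their shadows meet. Let $\mathcal C$ be the union of the components that meet $\Gamma_x\cup\Gamma'_x$.

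On the event that all shadows in $\mathcal C$ lie in $x+B_r$, exchange $\Gamma\cap\mathcal C$ and $\Gamma'\cap\mathcal C$. This is a measure-preserving involution of that event, and it exchanges $\Gamma_x$ and $\Gamma'_x$.

Off that event, $\Gamma\cup\Gamma'$ contains distinct polymers $\gamma_1,\dots,\gamma_k$ of total size greater than $r$, with $x\in\hat S(\gamma_1)$ and with consecutive shadows sharing a lattice point. By (4), this has probability at most
$$\rho^r\sum_{k\ge1}\ \sum_{\gamma_1,\dots,\gamma_k}\ \prod_{i}2(C_1/C_0)^{\|\gamma_i\|}\le\rho^r\sum_{k\ge1}2^{-k}=\rho^r.\qquad∎$$

Hence the law of $T_0$ under $P_n$ converges to a law $\mathsf p$. If the weights of a gas equal $w_\infty$ on the polymers with shadow in $x+B_r$, then
$$|P(T_x\in J)-\mathsf p(J)|\le\rho^r\qquad\text{for all }J\subset\mathbb Z.\tag{9}$$
For $h\ge1$ put $p_h=\mathsf p([h,\infty))$. By (7), $p_h\le2\rho^{qh}$.

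## 4. Fingers and the rate $\alpha$

Let $\mathsf R$ be the ring of the $q$ vertical faces of the cell $[0,1]^{d-1}\times[-1,0]$, and let $f_-$ be the bottom face of that cell. A *finger* is a pair $\xi=(X,\mathcal K)$ such that:

* $X$ is a finite set of faces in $\{x_d\ge0\}$, and $X\cup\mathsf R\cup\{f_-\}$ is a contour;
* $\mathcal K$ is a finite set of blobs in $\{x_d\ge0\}$, each meeting $X$.

Its size and weight are
$$\|\xi\|=|X|-1+\sum_{K\in\mathcal K}|K|,\qquad v(\xi)=t^{(|X|-1)/2}e^{-a(|X|-1)}\prod_{K\in\mathcal K}\psi_\infty(K,X\cup\mathsf R).$$
Since $|X|-1$ is even, $v(\xi)$ is holomorphic in $t$. The only finger of size $0$ is the *trivial* one, which consists of the top face of the cell and has weight $1$. Define $\nu_k$ and cuts as before, with $X$ in place of $I$. Again $\|\xi\|\ge\sum_k\nu_k$.

As in Lemma 6, there are at most $C^s$ fingers of size $s$, and $|v(\xi)|\le(C_1u)^{\|\xi\|}$. Enlarging $C_0$ if necessary, we have
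$$\sum_{\|\xi\|\ge s}(C_1u)^{\|\xi\|}\le2\rho^s.\tag{10}$$

**Factorisation at a cut.** Let $k$ be a cut of a decorated interface or of a finger. The vertical faces in layer $k$ form the ring of one cell, the *neck*. Every other face, and every blob, lies either in $\{x_d\ge k\}$ or in $\{x_d\le k-1\}$.

The upper part is a translate of a finger. It can be replaced by any other finger, and this does not change the cuts in $[1,k]$. A blob on one side meets only faces on that side and faces of the ring. So the weight ($w_\infty$ or $v$) equals the weight obtained with a trivial upper part, multiplied by $v$ of the upper finger.

Define the following sums of $v(\xi)$:

* $G_j$ is the sum over fingers in which $X$ reaches height $j$;
* $G_j^\circ$ is the sum over those which in addition have no cut in $[1,j]$;
* $F_i$ is the sum over fingers with lowest cut $i$ and a trivial part above it.

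Decomposing at the lowest cut gives
$$G_j=G_j^\circ+\sum_{i=1}^jF_iG_{j-i}\qquad(j\ge0).\tag{11}$$
By (10),
$$|G_j|\le2\rho^{qj},\qquad|G_j^\circ|\le2\rho^{(q+2)j},\qquad|F_i|\le2\rho^{(q+2)i-2}.\tag{12}$$

**Proposition 9.** There is a function $\lambda(t)$, holomorphic near $0$ and real for real $t$, such that
$$\lambda=t^{d-1}\Big(1+(3^{d-1}-1)t+8t^2\mathbf 1_{\{d=3\}}+O(t^3)\Big).\tag{13}$$
With $G_{-1}=0$, it satisfies
$$|G_j-\lambda G_{j-1}|\le C^{j+1}u^{(q+2)j}\qquad(j\ge0).\tag{14}$$

*Proof.* Put $\hat F_i=F_it^{-(d-1)i}$. This is holomorphic at $t=0$, and $|\hat F_i|\le C^i|t|^{i-1}$ by (12).

We first compute $\hat F_i$ up to $O(t^3)$. Blobs and the factor $e^{-a(|X|-1)}$ only change terms of order $t^d$ or higher. A blob-free finger counted in $F_i$ bounds a set of cells with cross-sections $A_0,\dots,A_i\subset\mathbb Z^{d-1}$. Here $|A_0|=|A_i|=1$, and $|A_j|\ge2$ for $0<j<i$. It contributes to $\hat F_i$ the power of $t$ with exponent
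$$\frac12\sum_{j=1}^i\big(|\partial A_j|-q+|A_j\triangle A_{j-1}|\big).$$

For $i=1$, either $A_1=A_0$ and the exponent is $0$, or $A_1$ is one of the $3^{d-1}-1$ cells touching $A_0$ and the exponent is $1$.

For $i\ge2$, (6) shows that the exponent is at least $(d-2)(i-1)+1$. It is less than $3$ only if $d=3$, $i=2$, and $A_1$ is a domino containing $A_0$ and $A_2$. There are $4\cdot2=8$ such fingers, each with exponent $2$. Thus
$$\hat F_1=1+(3^{d-1}-1)t+O(t^3),\qquad\hat F_2=8t^2\mathbf 1_{\{d=3\}}+O(t^3),\qquad\hat F_3=O(t^3).$$

Let $\mathcal F(z)=\sum_i\hat F_iz^i$. Define $\mathcal G$ and $\mathcal G^\circ$ in the same way from $G_jt^{-(d-1)j}$ and $G^\circ_jt^{-(d-1)j}$. By (11), $\mathcal G=\mathcal G^\circ/(1-\mathcal F)$ for small $z$.

Let $R=\epsilon/|t|$, where $\epsilon$ is a small constant and $t$ is so small that $R\ge4$. By (12), $\mathcal F$ and $\mathcal G^\circ$ are holomorphic on $|z|\le R$. On that disc
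$$|\mathcal G^\circ(z)|\le4,\qquad|\mathcal F(z)-z|\le C|t|(|z|+|z|^2)\le R/4.$$
By Rouché's theorem, $1-\mathcal F$ has exactly one zero $z_0$ in the disc, counted with multiplicity. Since $\mathcal F(z)=z$ at $t=0$, the implicit function theorem shows that $z_0=1+O(t)$ is holomorphic in $t$. By uniqueness it is real for real $t$.

Put $\lambda=t^{d-1}/z_0$. The equation $\mathcal F(z_0)=1$ reads $1/z_0=\hat F_1+\hat F_2z_0+O(t^3)$, which is (13).

Finally, $(1-z/z_0)\mathcal G(z)$ extends holomorphically to $|z|\le R$. On $|z|=R$ it is bounded by $3R\cdot4/(R/2)=24$. Its $j$-th Taylor coefficient is $t^{-(d-1)j}(G_j-\lambda G_{j-1})$. Cauchy's estimate gives (14). ∎

From now on $t=e^{-2\beta}$, and we define $\alpha=-\log\lambda$. Taking logarithms in (13) proves the assertions about $\alpha$ in Theorem 2.

## 5. Exact asymptotics of $p_h$

**Proposition 10.** There is $\kappa=1+O(u^2)$ such that $|p_h\lambda^{-h}-\kappa|\le(Cu^{2/d})^h$ for all $h\ge1$.

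*Proof.* Fix $h\ge1$. We work in an auxiliary box, taking
$$n=\lceil u^{-2h/d}\rceil,\qquad r=(q+2)(h+1).$$
Then $V_nu^{2h}$ and $1/n$ are both at most $Cu^{2h/d}$. For $j\in\{h,h+1\}$, let $\mathcal E_j$ denote any quantity bounded in absolute value by $C^hV_nu^{qj+2h/d}$. Each of
$$V_n^2\rho^{qj+2h},\qquad V_n(r/n)\rho^{qj},\qquad V_n\rho^r$$
is such a quantity.

*Step 1: counting tips.* By Bonferroni's inequalities and (7),
$$P_n(M\ge j)=\sum_{x\in\mathbb B_n}P_n(T_x\ge j)+\mathcal E_j.$$
Apply (9) to the points with $x+B_r\subset B_n$, and (7) to the $O(V_nr/n)$ others. This gives
$$P_n(M\ge j)=V_np_j+\mathcal E_j.\tag{15}$$

*Step 2: decomposing at the lowest cut.* A *$k$-stump* is a decorated interface with lowest cut $k$ and a trivial part above it. Let $\sigma_k$ be the total $P_n$-probability of the $k$-stumps. By (8),
$$\sigma_k\le CV_n^2\rho^{(q+2)k-2}.\tag{16}$$
By (8) and the factorisation at a cut,
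$$P_n(M\ge j)=\sum_{k=1}^j\ \sum_{k\text{-stumps }\zeta}P_n(\zeta)\,G^\zeta_{j-k}+\mathcal E_j.$$
Here $G^\zeta_i$ is defined like $G_i$, except that the finger is placed on the neck of $\zeta$, its set $X$ must lie in $\Lambda_n$, and $\psi_n$ replaces $\psi_\infty$. The modified weights are still bounded by $(C_1u)^{\|\xi\|}$.

A $k$-stump has a tip of height $k$ over a corner $x$ of its neck. If $x+B_{r+1}\subset B_n$, then all fingers of size less than $r$ keep their weight. So $|G^\zeta_{j-k}-G_{j-k}|\le4\rho^r$ by (10).

The other $k$-stumps have total probability at most $CV_n(r/n)\rho^{qk}$ by (7). For them $|G^\zeta_{j-k}-G_{j-k}|\le4\rho^{q(j-k)}$. Therefore
$$P_n(M\ge j)=\sum_{k=1}^j\sigma_kG_{j-k}+\mathcal E_j.\tag{17}$$

*Step 3: cancellation.* Combine (15) and (17) for $j=h$ and $j=h+1$. Since $\lambda\le2u^q$,
$$V_n(p_{h+1}-\lambda p_h)=\sum_{k=1}^{h+1}\sigma_k\,(G_{h+1-k}-\lambda G_{h-k})+\mathcal E_{h+1}.$$
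By (14) and (16), the sum is at most $C^hV_n^2u^{q(h+1)+2h}$ in absolute value. So it too is of the form $\mathcal E_{h+1}$. Since $\lambda\ge u^q/2$, we obtain
$$|p_{h+1}\lambda^{-h-1}-p_h\lambda^{-h}|\le(Cu^{2/d})^h.$$
Hence $\kappa=\lim_hp_h\lambda^{-h}$ exists and satisfies the stated error bound.

*Step 4: the value of $\kappa$.* Taking $h=d$ gives $\kappa=p_d\lambda^{-d}+O(u^2)$.

Suppose $T_0\ge d$ and $\|\Gamma_0\|<qd+2$. Then the decorated interface built from $\Gamma_0$ has $q$ vertical faces in each of the layers $1,\dots,d$, and no other rough faces. So $\Gamma_0=\{\gamma_*\}$, where $\gamma_*$ is the straight undecorated pillar of height $d$ over $[0,1]^{d-1}$. Every polymer has size at least $2$, so by (5), for every $n$,
$$P_n(\Gamma_0=\{\gamma_*\})=w_n(\gamma_*)\,P_n\big(\text{no hull meets }S(\gamma_*)\big)=u^{qd}(1+O(u^2)).$$
By (5) again, $p_d=u^{qd}(1+O(u^2))$. Now (13) gives $\kappa=1+O(u^2)$. ∎

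## 6. Avoidance probabilities

Call a gas *$n$-regular* if its weights are at most $w_n$ and equal $w_\infty$ on all polymers with shadow in $B_{n-1}$. In such a gas, $T_x\ge1$ is possible only for $x\in\mathbb B_n$.

**Proposition 11.** There are $c,n_0>0$, depending only on $d$, with the following property. Let $n\ge n_0$, let $\alpha^{-1}\log n\le h\le c\log n$, and let $P$ be $n$-regular. For any sets $J_x\subset[h,\infty)$,
$$\log P\big(T_x\notin J_x\text{ for all }x\in\mathbb B_n\big)=-\sum_{x\in\mathbb B_n}\mathsf p(J_x)+O(n^{-\delta}V_n\lambda^h).$$

*Proof.* Put $r=\lceil\log n\rceil$, $\epsilon_1=\rho^{qh}$ and $\epsilon_2=\rho^{(q+2)h}$. Note that $\lambda^h\le1/n$, and that $\alpha/\beta\to2(d-1)$ as $\beta\to\infty$. For small $c$ and large $\beta$ we therefore have
$$\epsilon_1\le C^h\lambda^h\le n^{1/2}\lambda^h\le n^{-1/2},\qquad\max(\rho^r,\epsilon_1^2)\le\epsilon_2\le(Cu^2)^h\lambda^h\le n^{-1/d}\lambda^h.\tag{18}$$
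Thus
$$\eta:=r^{d-1}\epsilon_2+(r/n)\epsilon_1\le Cn^{-\delta}\lambda^h,$$
and it suffices to prove the claim with error $O(V_n\eta)$.

Write $E_x=\{T_x\in J_x\}$, and $D_A=\bigcap_{x\in A}E_x^c$ for $A\subset\mathbb B_n$. Each $D_A$ contains the empty family, so it has positive probability. Call a polymer *small* if its shadow has diameter at most $2r$, and *large* otherwise.

*Step 1: gases of small polymers.* Let $Q$ be a gas in which large polymers have weight zero. Let $Y$ consist of one or two lattice points. Condition on the polymers whose shadow is not contained in any box $y+B_{3r}$ with $y\in Y$. Their hulls avoid $Y+B_r$, and they determine $E_{y'}$ whenever $\mathrm{dist}(y',Y)>5r$.

Apply (7) and Lemma 8 to the conditional gas. If $\mathrm{dist}(A',x)>5r$, we get
$$Q(E_x\mid D_{A'})\le2\epsilon_1,\qquad|Q(E_x\mid D_{A'})-Q(E_x)|\le\epsilon_2.\tag{19}$$
If $x\ne y$ and $\mathrm{dist}(A',\{x,y\})>5r$, we get
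$$Q(E_x\cap E_y\mid D_{A'})\le2\epsilon_2.\tag{20}$$

We claim that for every $A$ and all $x\ne y$,
$$Q(E_x\mid D_A)\le4\epsilon_1,\qquad Q(E_x\cap E_y\mid D_A)\le4\epsilon_2.\tag{21}$$
We prove the first bound by induction on $|A|$. Let $A''$ be the set of points of $A$ within distance $5r$ of $x$, and let $A'=A\setminus A''$. If $A''$ is empty, use (19). Otherwise the induction hypothesis gives
$$Q(D_{A''}\mid D_{A'})\ge1-4\epsilon_1|A''|\ge\tfrac12$$
for $n\ge n_0$. So $Q(E_x\mid D_A)\le2Q(E_x\mid D_{A'})\le4\epsilon_1$. The second bound follows from the first and (20), by the same splitting around $\{x,y\}$.

Now let $x\notin A$, and split $A$ around $x$ as above. By (19) and (21),
$$Q(E_x\mid D_A)=\frac{Q(E_x\mid D_{A'})-Q(E_x\setminus D_{A''}\mid D_{A'})}{Q(D_{A''}\mid D_{A'})}=\frac{Q(E_x)+O(r^{d-1}\epsilon_2)}{1-O(r^{d-1}\epsilon_1)}.$$
This equals $Q(E_x)+O(r^{d-1}\epsilon_2)$. Adding the points of $A$ one at a time gives
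$$\log Q(D_A)=-\sum_{x\in A}Q(E_x)+O(V_n\eta).\tag{22}$$

*Step 2: large polymers.* Let $\mathcal L$ be the set of large polymers of $\Gamma$. Given $\mathcal L$, the rest of $\Gamma$ is a gas $Q$ as in Step 1. Let $A(\mathcal L)$ be the set of points of $\mathbb B_n$ at distance more than $r$ from all hulls of $\mathcal L$.

For $x\in A(\mathcal L)$, the family $\Gamma_x$ contains only small polymers. If also $x+B_r\subset B_{n-1}$, then (9) gives $Q(E_x)=\mathsf p(J_x)+O(\epsilon_2)$. For the $O(V_nr/n)$ other points, both terms are at most $2\epsilon_1$. So (22) yields
$$\log P(D_{A(\mathcal L)}\mid\mathcal L)=-\sum_{x\in A(\mathcal L)}\mathsf p(J_x)+O(V_n\eta).\tag{23}$$

For any constant $C_2$ and large $\beta$, (4) gives
$$\sum_{\gamma\text{ large}}w(\gamma)e^{C_2\|\gamma\|}\le CV_n(e^{C_2}\rho)^{2r}\le CV_n\eta.\tag{24}$$
By (3), $P(\mathcal L=\emptyset)\ge e^{-CV_n\eta}$. With (23), this proves the lower bound on $P(D_{\mathbb B_n})$.

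For the upper bound, note that a lattice point of $\hat S(\gamma)$ lies on a line in direction $e_1$ through a lattice point of $S(\gamma)$. So at most $C(n+r^{d-1})\|\gamma\|\le Cn\|\gamma\|$ points of $\mathbb B_n$ are within distance $r$ of $\hat S(\gamma)$. By Proposition 10, $\mathsf p(J_x)\le2\lambda^h\le2/n$. Hence, for a constant $C_2$,
$$\sum_{x\in\mathbb B_n\setminus A(\mathcal L)}\mathsf p(J_x)\le C_2\|\mathcal L\|.$$
By (23),
$$P(D_{\mathbb B_n})\le E\,P(D_{A(\mathcal L)}\mid\mathcal L)\le\exp\Big(-\sum_{x\in\mathbb B_n}\mathsf p(J_x)+CV_n\eta\Big)\,Ee^{C_2\|\mathcal L\|}.$$
By (3) and (24), the last expectation is at most $e^{CV_n\eta}$. ∎

## 7. Proofs of the main results

Theorem 2 is contained in Propositions 9 and 10.

**Proof of Theorem 1(a).** Apply Proposition 11 to $P_n$ with $J_x=[h,\infty)$. By Proposition 10, the main term is
$$(2n+1)^{d-1}p_h=\kappa V_n\lambda^h\Big(1+O\big(n^{-1}+(Cu^{2/d})^h\big)\Big).$$
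As $\beta\to\infty$, the ratio $(2\beta/d-\log C)/\alpha$ tends to $1/(d(d-1))$, which exceeds $\delta$. So $(Cu^{2/d})^h\le n^{-\delta}$ for $h\ge\alpha^{-1}\log n$. ∎

**Proof of Theorem 1(b).** We lower the whole interface, as in the usual argument for entropic repulsion (see [GL23b]). Let $h_*=\lceil\alpha^{-1}\log n\rceil$ and $j=h_*-h\ge1$.

Let $\mathcal N$ be the event that no shadow meets $\partial B_n$. By (3), $P_n(\mathcal N)\ge e^{-Cn^{d-2}}$. The gas $P_n(\cdot\mid\mathcal N)$ is $n$-regular, so Proposition 11 gives $P_n(M<h_*\mid\mathcal N)\ge e^{-Cn^{d-2}}$.

The undecorated polymer $I_0\triangle\partial(B_n\times[-j,0])$ has shadow $\partial B_n$ and weight at least $e^{-C\beta jn^{d-2}}$. Adding it to a family in $\mathcal N$ lowers all the other tips by $j$. Therefore
$$-\log\mu_n(M_n<h)\le C\beta jn^{d-2}.$$

On the other hand, $\alpha^{-1}\log n-h\ge\max(1,j-1)\ge j/2$, so $\kappa V_n\lambda^h\ge n^{d-2}e^{\alpha j/2}$. The ratio is thus at most $C\beta je^{-\alpha j/2}\le1/2$. ∎

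**Proof of Corollary 3.** Put $y_h=\kappa V_n\lambda^h$, so that $\mathbb P(Y_n<h)=e^{-y_h}$. Take $n$ large and split the sum into three ranges.

* For $h_*\le h\le c\log n$, Theorem 1(a) bounds the summand by $Cn^{-\delta}y_he^{-y_h/2}$. Since $y_h$ is geometric, these terms add up to $O(n^{-\delta})$.
* For $1\le h<h_*$, both probabilities are at most $e^{-y_{h_*}/2}$, and $y_{h_*}\ge\lambda n^{d-2}$. For $h\le0$ the summand is $e^{-y_h}$. These terms add up to $O_\beta(1/n)$.
* For $h>c\log n$, (7) bounds the summand by $CV_n\rho^{qh}+y_h$. For large $\beta$, these terms add up to $O(1/n)$.

The sum also bounds $|\mathbb EM_n-\mathbb EY_n|$. The function $\Pi$ is clearly continuous and $1$-periodic. Its first Fourier coefficient is $\mathbb E[e^{2\pi i\mathsf G/\alpha}]/(2\pi i)$. The numerator is Euler's Gamma function at $1-2\pi i/\alpha$, which is nonzero. So $\Pi$ is not constant. ∎

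**Proof of Corollary 4.** Fix $j_0\in\mathbb Z$ and put $h=m_n+j_0$. For large $n$ this $h$ is in the range of Proposition 11, and $V_n\lambda^h$ is bounded.

By (7), (18) and (24), with probability $1-o(1)$ there is no large polymer, and no two tips of height at least $h$ are within horizontal distance $2\log^2n$. On this event, (P) shows that the peaks of height at least $h$ are exactly the tips of height at least $h$. So it suffices to treat the rescaled tips.

Kallenberg's criterion [K] states that point processes converge in law to a Poisson process with diffuse intensity if both the avoidance probabilities and the expected counts converge, to their Poisson values, on all finite unions of bounded rectangles. Here the rectangles are the sets $(\text{box})\times\{j\}$.

By Proposition 10,
$$n^{d-1}\mathsf p(\{m_n+j\})\to\theta(1-e^{-\alpha})e^{-\alpha j}.$$
The avoidance probabilities therefore converge by Proposition 11. The expected counts converge by (7), (9) and (18). ∎

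## References

[ACC] D. B. Abraham, J. T. Chayes, L. Chayes, *Random surface correlation functions*, Comm. Math. Phys. 96 (1984).

[CGL] J. Chen, R. Gheissari, E. Lubetzky, *Logarithmic delocalization of low temperature 3D Ising and Potts interfaces above a hard floor*, arXiv:2409.06079.

[CL] J. Chen, E. Lubetzky, *Extrema of 3D Potts interfaces*, arXiv:2306.12560.

[D72] R. L. Dobrushin, *Gibbs state describing coexistence of phases for a three-dimensional Ising model*, Theory Probab. Appl. 17 (1972).

[DKS] R. Dobrushin, R. Kotecký, S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, AMS, 1992.

[EL] P. Erdős, L. Lovász, *Problems and results on 3-chromatic hypergraphs and some related questions*, in Infinite and Finite Sets, North-Holland, 1975.

[FV] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.

[GL21] R. Gheissari, E. Lubetzky, *Tightness and tails of the maximum in 3D Ising interfaces*, Ann. Probab. 49 (2021), 732–792.

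[GL22] R. Gheissari, E. Lubetzky, *Maximum and shape of interfaces in 3D Ising crystals*, Comm. Pure Appl. Math. 75 (2022); arXiv:1901.04980.

[GL23a] R. Gheissari, E. Lubetzky, *Approximate domain Markov property for rigid Ising interfaces*, arXiv:2010.10486.

[GL23b] R. Gheissari, E. Lubetzky, *Entropic repulsion of 3D Ising interfaces conditioned to stay above a floor*, arXiv:2112.05133.

[HKZ] P. Holický, R. Kotecký, M. Zahradník, *Rigid interfaces for lattice models at low temperatures*, J. Stat. Phys. 50 (1988).

[K] O. Kallenberg, *Characterization and convergence of random measures and point processes*, Z. Wahrsch. Verw. Gebiete 27 (1973).

[KP] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986).

[L] H. Lacoin, *Wetting and layering for Solid-on-Solid I: identification of the wetting point and critical behavior*, Comm. Math. Phys. 362 (2018).

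[vdB] J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993), 161–166.
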